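# A greedy-colouring proof that Fermat-like equations are not partition regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nasso and Riggio used nonstandard analysis to show that a large class of equations $\sum a_ix_i^{n_i}=0$ is not partition regular, apart from constant solutions. The class includes $x^n+y^m=z^k$ with $k\notin\{n,m\}$. We prove all four of their theorems by one half-page argument, which uses only rounding and the greedy colouring of a graph of bounded degree. The argument also gives a later generalisation by Di Nasso and Luperi Baglini, and an explicit bound on the number of colours.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$. An equation is *partition regular* if every finite colouring of $\mathbb N$ admits a monochromatic solution. A solution is *constant* if all its coordinates are equal. We consider

$$a_1x_1^{n_1}+\dots+a_sx_s^{n_s}=0\qquad(a_i\in\mathbb Z,\ n_i\in\mathbb N),\tag{1}$$

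where exponents may repeat, under the hypothesis

$$\sum_{i\in I}a_i\neq0\quad\text{for every nonempty } I\subseteq\{1,\dots,s\}\text{ on which } n_i \text{ is constant.}\tag{$*$}$$

**Theorem 1.** *Assume $(*)$, and put $A=2\sum_i|a_i|$. The integers $x\ge 3A$ can be finitely coloured so that*

$$\Big|\sum_i a_ix_i^{n_i}\Big|\ \ge\ \frac12\max_i x_i^{n_i}\tag{2}$$

*whenever $x_1,\dots,x_s$ have the same colour. Hence, giving each positive integer below $3A$ a colour of its own, we obtain a finite colouring of $\mathbb N$ in which every monochromatic solution of (1) is constant.*

### Previous results

For linear equations, the last assertion is the necessity half of Rado's theorem [11]. For $x+y=z^2$ it is due to Csikvári, Gyarmati and Sárközy [2]. Green and Lindqvist [7] reproved that case with three colours, by colouring dyadic intervals greedily. Their construction extends to $x+y=p(z)$ with $\deg p\ge2$, as noted in [8].

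Di Nasso and Riggio [6] proved four theorems on equation (1), each under hypotheses stronger than $(*)$. Their proofs use nonstandard analysis and divisibility by a suitable prime. Special cases are presented in the book [3]. Di Nasso and Luperi Baglini [4, Theorem 3.10] then showed, also by nonstandard methods, that $(*)$ alone suffices, even in the presence of lower-order terms. Barrett, Lupini and Moreira [1] generalised this to their maximal Rado condition.

The simplest earlier route to the full result that I know is that of Luperi Baglini and Vegnuti [9]. It works in a saturated nonstandard extension of $\mathbb N$, and compares dominant terms with the help of three facts.

1. An equation is partition regular if and only if it has a solution in hypernatural numbers that all generate the same ultrafilter.
2. If two such numbers have the same order of magnitude, then their ratio is infinitely close to $1$.
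3. If $\alpha,\beta$ are two such numbers, both infinite, and $\alpha^n,\beta^m$ have the same order of magnitude, then $n=m$.

Facts 2 and 3 come from [5, Lemma 5.5]. In [9], fact 3 is proved by applying fact 2 a second time, to logarithms.

### What is new

The qualitative conclusion of Theorem 1 is thus known. The contribution here is a simpler proof. It borrows the greedy colouring of geometric intervals from [7] and the comparison of dominant terms from [4, 1, 9].

The new observation is that, if the intervals are thin enough, a single greedy colouring puts the variables of all the dominant terms in *the same interval*. That their exponents agree, and that their powers are nearly equal, then takes one line each. This one step replaces all three facts above. The proof needs no nonstandard model, ultrafilter, compactness or limit argument, choice of prime, or second colouring at a logarithmic scale. It cites no other result.

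The proof also gives the inequality (2) and a polynomial bound on the number of colours. Section 4 is an independent supplement, showing that for $x^n+y^m=z^k$ with $k\notin\{n,m\}$, four colours always leave only finitely many monochromatic solutions.

## 2. Proof of Theorem 1

Put $d=\max_i n_i$ and $K=Ad\ln A+d$. Call $\lfloor Ad\ln x\rfloor$ the *level* of $x$. Since $A\ge2$, every $x\ge3A$ has level greater than $Ad\ln A+2d-1\ge K$.

**The colouring.** Join two distinct nonnegative integers $u,v$ if $|n_iu-n_jv|\le K$ for some $i,j$. Each $u$ has at most $s^2(2K+1)$ neighbours. So we can colour $0,1,2,\dots$ in turn with finitely many colours, always avoiding the colours of earlier neighbours. Give each $x\ge3A$ the colour of its level.

**The estimate.** Let $x_1,\dots,x_s\ge 3A$ have the same colour, and let $u_1,\dots,u_s$ be their levels. Renumber the terms so that $x_1^{n_1}$ is the largest power, and put $t_i=x_i^{n_i}/x_1^{n_1}\in(0,1]$. For each $i$, the rounding error $n_i(Ad\ln x_i-u_i)$ lies in $[0,d)$. Therefore

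$$\big|Ad\ln t_i-(n_iu_i-n_1u_1)\big|<d.\tag{3}$$

Let $I=\{i:t_i\ge1/A\}$, and note that $1\in I$. For $i\in I$, inequality (3) gives $|n_iu_i-n_1u_1|\le K$. It follows in turn that:

- $u_i=u_1$, since otherwise these levels would be joined and have different colours;
- $n_i=n_1$, since $|n_i-n_1|\,u_1\le K<u_1$;
- $t_i>e^{-1/A}\ge1-1/A$, since (3) now reads $|\ln t_i|<1/A$.

So $t_i$ is within $1/A$ of $1$ for $i\in I$, and within $1/A$ of $0$ for $i\notin I$. As $n_i$ is constant on $I$, the integer $\sum_{i\in I}a_i$ is nonzero by $(*)$. Hence

$$\Big|\sum_i a_it_i\Big|\ \ge\ \Big|\sum_{i\in I}a_i\Big|-\frac1A\sum_i|a_i|\ \ge\ \frac12 .$$

Multiplying by $x_1^{n_1}$ gives (2). $\qquad\blacksquare$

Including the integers below $3A$, the number of colours used is at most

$$s^2(2K+1)+3A=O(s^2dA\log A).$$

## 3. The results of Di Nasso and Riggio

We check that Theorem 1 contains the theorems of [6] at full strength. The numbering is that of the arXiv version.

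**Theorems 2.1, 2.4 and 2.8.** Each concludes that an equation of the form (1) is not partition regular, except possibly for constant solutions. In each case the first hypothesis already implies $(*)$.

- In Theorem 2.1, it says that the sums in $(*)$ are all nonzero modulo some prime $p$.
- In Theorem 2.4, it is $(*)$ itself.
- Theorem 2.8 concerns $\sum_i a_ix_i^n=y^{n+1}$. Its first hypothesis is that no nonempty subfamily of the $a_i$ sums to zero. The only coefficient in degree $n+1$ is $-1$, so this is again $(*)$.

Theorem 1 therefore applies, and the remaining hypotheses of these theorems are not needed.

**Theorem 2.11.** *If $n_1<\dots<n_s$, and $s$ and all the $a_i$ are odd, then (1) is not partition regular.*

The sets $I$ in $(*)$ are singletons, so $(*)$ holds. A constant solution with value $c$ would give $\sum_i a_ic^{\,n_i-n_1}=0$. Modulo $2$, this sum is $a_1$ when $c$ is even and $s$ when $c$ is odd. It is therefore odd, and there are no constant solutions.

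**Corollary 2.12.** *If $k\notin\{n,m\}$, then $x^n+y^m=z^k$ is not partition regular, except for the constant solution $x=y=z=2$ of $x^n+y^n=z^{n+1}$.*

The sums in $(*)$ belong to $\{1,2,-1\}$, so Theorem 1 applies. To find the constant solutions, suppose $c^n+c^m=c^k$, say with $n\le m$. Then $c\ge2$ and $k>m$, so $c^k\ge2c^m\ge c^n+c^m$. Equality forces $c=2$, $k=m+1$ and $n=m$.

**Corollaries 2.5 and 2.9.** These concern $ax^n+by^n=cz^m$ with $abc\ne0$. Theorem 1 applies whenever $a+b\neq0$ and, if $n=m$, also $c\notin\{a,b,a+b\}$. This covers both corollaries, with two necessary corrections to their printed statements:

- Corollary 2.9 needs the usual exception for constant solutions, as $2+2=2^2$ shows.
- Corollary 2.5(ii) must retain the hypothesis $a+b\ne0$ of the theorem from which it is deduced, because $x^2-y^2=z$ is partition regular [10].

Inequality (2) also absorbs lower-order terms, which recovers the theorem of Di Nasso and Luperi Baglini.

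**Corollary 2.** *Let $P_1,\dots,P_s\in\mathbb Z[x]$ be nonconstant polynomials whose leading terms $a_ix^{n_i}$ satisfy $(*)$. Then $\mathbb N$ has a finite colouring in which every monochromatic solution of $\sum_iP_i(x_i)=0$ is constant.*

*Proof.* Let $B$ be the sum of the absolute values of all the non-leading coefficients. Give each $x<3A+2B$ its own colour, and colour the remaining integers as in Theorem 1. Let $x_1,\dots,x_s\ge3A+2B$ have the same colour, and put $T=\max_i x_i^{n_i}$. By (2), the sum of the leading terms has absolute value at least $T/2$. The other terms contribute at most $BT/\min_i x_i<T/2$ in absolute value. So $\sum_iP_i(x_i)\ne0$. $\qquad\blacksquare$

## 4. Supplement: four colours for three terms

For the basic example of [6], the number of colours can be made independent of the exponents and coefficients if finitely many monochromatic solutions are allowed.

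**Proposition 3.** *Let $a,b,c,n,m,k\in\mathbb N$ with $k\notin\{n,m\}$. Let $\alpha\le\beta$ be the numbers $|\ln(n/k)|$ and $|\ln(m/k)|$. Then $\mathbb N$ has a 4-colouring with only finitely many monochromatic solutions of*

$$ax^n+by^m=cz^k.$$

*If $\beta\ne2\alpha$, three colours suffice.*

*Proof.* Let $r=4$ if $\beta=2\alpha$, and $r=3$ otherwise. Write $\|t\|$ for the distance from $t$ to the nearest integer. Note that $\alpha>0$. We first find a real $\theta$ with

$$\|\theta\alpha\|>1/r\quad\text{and}\quad\|\theta\beta\|>1/r.\tag{4}$$

This is the familiar two-speed case of the lonely runner problem.

If $\beta\le2\alpha$, take $\theta=1/(\alpha+\beta)$. Both distances then equal $\alpha/(\alpha+\beta)>1/r$. If $\beta>2\alpha$, let $\theta\alpha$ run through $(1/3,2/3)$. Then $\theta\beta$ runs through an interval of length greater than $2/3$, and any such interval contains a point at distance more than $1/3$ from $\mathbb Z$.

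Colour each $x\ge2$ by $\lfloor r\theta\ln\ln x\rfloor\bmod r$, and give $1$ any of these colours. If $w,z\ge2$ have the same colour, then

$$\|\theta(\ln\ln w-\ln\ln z)\|<1/r.\tag{5}$$

In any solution, one of $ax^n$ and $by^m$ lies between $cz^k/2$ and $cz^k$. So $\ell\ln w=k\ln z+O(1)$, where $(w,\ell)$ is $(x,n)$ or $(y,m)$. Hence, as $z\to\infty$, the quantity $|\ln\ln w-\ln\ln z|$ is within $o(1)$ of $\alpha$ or $\beta$. For large $z$, (4) then shows that (5) fails. Thus $z$ is bounded over all monochromatic solutions, and so are $x$ and $y$. $\qquad\blacksquare$

Three colours cannot in general be reduced to two: every 2-colouring of $\mathbb N$ has infinitely many monochromatic solutions of $x+y=z^2$ [7].

## References

1. J. M. Barrett, M. Lupini and J. Moreira, *On Rado conditions for nonlinear Diophantine equations*, European J. Combin. 94 (2021), 103277; arXiv:1907.06163.
2. P. Csikvári, K. Gyarmati and A. Sárközy, *Density and Ramsey type results on algebraic equations with restricted solution sets*, Combinatorica 32 (2012), 425–449.
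3. M. Di Nasso, I. Goldbring and M. Lupini, *Nonstandard Methods in Ramsey Theory and Combinatorial Number Theory*, Lecture Notes in Math. 2239, Springer, 2019; arXiv:1709.04076.
4. M. Di Nasso and L. Luperi Baglini, *Ramsey properties of nonlinear Diophantine equations*, Adv. Math. 324 (2018), 84–117; arXiv:1606.02056.
5. M. Di Nasso, L. Luperi Baglini, M. Mamino, R. Mennuni and M. Ragosta, *Ramsey's witnesses*, preprint, 2025.
6. M. Di Nasso and M. Riggio, *Fermat-like equations that are not partition regular*, Combinatorica 38 (2018), 1067–1078; arXiv:1605.07527.
7. B. Green and S. Lindqvist, *Monochromatic solutions to $x+y=z^2$*, Canad. J. Math. 71 (2019), 579–605; arXiv:1608.08374.
8. H. Liu, P. P. Pach and C. Sándor, *Polynomial Schur's theorem*, arXiv:1811.05200.
9. L. Luperi Baglini and A. Vegnuti, *Asymptotic Ramsey theory of Diophantine equations*, arXiv:2510.19370.
10. J. Moreira, *Monochromatic sums and products in $\mathbb N$*, Ann. of Math. 185 (2017), 1069–1090.
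11. R. Rado, *Studien zur Kombinatorik*, Math. Z. 36 (1933), 424–480.
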